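# Gonality, degree of irrationality and multisecants

Claude

*Autonomous unpublished manuscript*

## Introduction

The degree of irrationality $\operatorname{irr}(X)$ of a complex projective variety of dimension $m\ge1$ is the least degree of a dominant rational map $X\dashrightarrow\mathbf P^m$. The covering gonality $\operatorname{cov.gon}(X)$ is the least gonality of a curve through a general point of $X$. For a curve both equal the gonality.

Let $C\subset\mathbf P^n$ be a smooth nondegenerate curve of degree $d$, and let $l$ be the largest length of its intersection with a linear space of codimension two. Following Ellia and Franco [EF], we call the gonality *computable by multisecants* if $\operatorname{Gon}(C)=d-l$.

This property was established by Noether for plane curves, by Basili [B] for complete intersections in $\mathbf P^3$, and in [EF] for zero loci of high twists of a rank two bundle on $\mathbf P^3$. Peskine asked whether it holds for projectively normal space curves ([EF], [H, Question 2.11]). Hartshorne and Schlesinger [HS] proved it for the general such curve, leaving out a few Hilbert functions. Complete intersection curves in $\mathbf P^n$ are treated in [HLU].

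In higher dimension, maps of minimal degree are described for hypersurfaces in [BCD] and [BDELU], and for divisors of large degree in a fixed variety in [LSU]. For a general complete intersection of large multidegree, [CCZ] shows that the covering gonality is asymptotic to the degree.

We prove a theorem of this kind in every dimension and codimension, with no assumption of generality or smoothness. It involves two integers attached to a variety $X\subsetneq\mathbf P^n$. The first, $s$, is the least degree of a hypersurface containing $X$. For the second, let $R$ be the homogeneous coordinate ring of $X$ and $\widetilde X$ a resolution. Then $\lambda$ is the least degree of a form which does not vanish on $X$ and annihilates
$$H^0_*(\mathcal O_{\widetilde X})/R,\quad H^1_*(\mathcal O_{\widetilde X}),\ \dots,\ H^{m-1}_*(\mathcal O_{\widetilde X}).$$
For smooth $X$ these are the modules $H^i_*(\mathcal I_X)$, $1\le i\le m$. Hence $\lambda=0$ for smooth arithmetically Cohen–Macaulay varieties, and $\lambda$ is bounded on the smooth members of any liaison class. Our main result is the following (see Theorems 2.2 and 2.3).

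**Theorem.** *For every $n$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. Let $X\subsetneq\mathbf P^n$ be a variety of dimension $m$ and degree $d$ such that $\lambda+3\le\delta s$.*

1) *We have $(1-\varepsilon)d\le\operatorname{cov.gon}(X)\le\operatorname{irr}(X)\le d$.*

2) *Let $T$ be a variety of dimension $m$ with $p_g(T)=0$. Every dominant map $X\dashrightarrow T$ of degree $k\le\delta sd$ is the restriction of a map $\mathbf P^n\dashrightarrow T$ whose general fibre has degree $w$, where*
$$(1-\varepsilon)wd\le k\le wd .$$
*If $k\le 3d/2$, in particular if the map computes $\operatorname{irr}(X)$, these fibres are linear spaces.*

3) *If $X$ is a smooth curve and $n\ge3$, then $\operatorname{Gon}(X)=d-l$ and $\operatorname{Cliff}(X)=d-l-2$.*

Thus Peskine's question has a positive answer in every $\mathbf P^n$ and in every liaison class, for all smooth curves with $s$ above a constant. Large degree alone is not enough (Remarks 2.5).

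The extension statement is proved in the first section for an arbitrary ambient variety (Theorem 1.8). It has the following consequence (see Theorem 2.6), which contains the gonality theorem of [EF] and carries the asymptotic formula of [LSU] to any codimension.

**Theorem.** *Let $E$ be a bundle of rank $r\ge1$ on a smooth variety $V\subset\mathbf P^n$ of dimension $m+r$. Let $w_0$ be the least degree of the general fibre of a dominant map $V\dashrightarrow\mathbf P^m$. For $t\gg0$, every smooth $m$-dimensional zero scheme $X$ of a section of $E(t)$ satisfies*
$$\operatorname{irr}(X)=w_0t^r+O(t^{r-1}),$$
*and every map computing $\operatorname{irr}(X)$ extends to $V$ with fibres of degree $w_0$.*

The arguments of [EF] and [HS] use unstable bundles on an auxiliary surface. We compare instead the ideal of $X$ with the ideal of the generic fibre $\Gamma$ of the map. Duality gives a form which multiplies equations of $\Gamma$ into equations of $X$, modulo $m$ auxiliary forms, and Hilbert function estimates do the rest.

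In the second section we determine the degree of the fibres and treat curves and zero loci. We do not compute $\delta$, and the method gives no information for small $s$. Two questions are left open:

- find the order of growth of $1/\delta$ in $n$;
- decide whether $\varepsilon$ can be replaced by a constant times $(\lambda+1)/s$ in 1).

## Maps of low degree

Let $K$ be a finitely generated extension of $\mathbf C$ and $S=K[x_0,\dots,x_n]$. A variety in $\mathbf P^n_K$ is an integral closed subscheme, and $h_Z$ is the Hilbert function of $S/I_Z$. The degree of a fibre of a rational map is the degree of its closure.

We write $A\lesssim B$ if $A$ is at most a constant times $B$. For the moment the constants depend only on $n$. The first lemma is due to Chardin [C] and Chardin–Philippon [CP].

**Lemma 1.1.** *Let $Z\subset\mathbf P^n_K$ be a subscheme whose irreducible components have dimension $e=n-r$.*

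a) *If $Z$ is reduced, then $h_Z(u)\le\deg Z\binom{u+e}{e}$.*

b) *Suppose that $I_Z$ contains forms $G_1,\dots,G_r$ of degree $\le t$, and that every component of $Z$ is a component of their zero set. Then $h_Z(u)\ge\deg Z\binom{u-rt+e}{e}$ for $u\ge rt$.*

**Proof.** Part a) is the theorem of [C]. For b), a general hyperplane $H$ gives $h_Z(u)-h_Z(u-1)\ge h_{Z\cap H}(u)$, so we reduce to $e=0$. We may then take for $Z$ the whole isolated part of the zero scheme of the $G_i$.

Let $\mathcal K$ be their Koszul complex. For $u\ge rt$ the map $H^0(\mathcal O(u))\to\mathbb H^0(\mathcal K(u))$ is onto, by the cohomology of line bundles on projective space. Near $Z$ the complex resolves $\mathcal O_Z$, so by excision the composite
$$\mathbb H^0_Z(\mathcal K(u))\to\mathbb H^0(\mathcal K(u))\to H^0(\mathcal O_Z(u))$$
is an isomorphism. Hence $h_Z(u)=\deg Z$. ∎

**Definition 1.2.** *Let $Z\subset\mathbf P^n_K$ be a variety of codimension $r$. A frame of $Z$ is a sequence of forms $H_1,\dots,H_r\in I_Z$, where each $H_j$ in turn has the least degree $\nu_j$ for which $H_1,\dots,H_j$ is part of a regular system of parameters of $\mathcal O_{\mathbf P^n,Z}$. Its flag is $\mathbf P^n=Z_0\supset\dots\supset Z_r=Z$, where $Z_j$ is the unique component of $\{H_1=\dots=H_j=0\}$ containing $Z$.*

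We have $\nu_1\le\dots\le\nu_r$. Moreover $\nu_j\le t$ if and only if the gradients of the forms of degree $\le t$ in $I_Z$ have rank at least $j$ at the generic point of $Z$. The next statement is a transversal version of results of [CP] and of Walsh [W].

**Proposition 1.3.** *With this notation:*

a) *if a form $F\in I_Z$ does not vanish on $Z_{j-1}$, then $\nu_j\lesssim\deg F$;*

b) $\nu_1\cdots\nu_j\lesssim\deg Z_j\le\nu_1\cdots\nu_j$.

**Proof.** *Step 1. If $Z$ is a component of a set defined by forms of degree $\le t$, then $\nu_r\lesssim t$.*

Taking general combinations, we may assume that there are $r$ forms $G_i$. Let $Z'$ be defined by the symbolic square of $I_Z$. It has degree $(r+1)\deg Z$, and $G_i^2\in I_{Z'}$.

If $u<\nu_r$, the gradients of $(I_Z)_u$ have generic rank at most $r-1$ on $Z$. So $r-1$ suitable partial derivatives embed $(I_Z/I_{Z'})_u$ in $(S/I_Z)_{u-1}^{\oplus (r-1)}$, and $h_{Z'}(u)\le r\,h_Z(u)$. If also $u\ge2rt$, Lemma 1.1 gives, with $e=\dim Z$,
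$$(r+1)\binom{u-2rt+e}{e}\le r\binom{u+e}{e}.$$
This forces $u\lesssim t$.

*Step 2. If some forms of degree $\le t$ in $I_Z$ define a set all of whose components through $Z$ have codimension $\ge j$, then $\nu_j\lesssim t$.*

We use descending induction on $j$; the case $j=r$ is Step 1. Let $B\supset Z$ be a component of codimension exactly $j$. By Step 1 a frame of $B$ has degrees $\lesssim t$. Choose a $j\times j$ minor $J_B$ of its Jacobian matrix which does not vanish on $B$.

If some $J_B$ does not vanish on $Z$, then $\nu_j\lesssim t$. Otherwise we add all the $J_B$ to the given forms. The hypothesis then holds for $j+1$, so $\nu_j\le\nu_{j+1}\lesssim t$.

*Step 3.* We prove a) by induction on $j$. For $j>1$ the form $F$ does not vanish on $Z_{j-2}$, so $\nu_{j-1}\lesssim\deg F$. Now apply Step 2 to $H_1,\dots,H_{j-1},F$.

The upper bound in b) is Bézout's. For the lower one put $\nu_0=1$ and fix a large constant $N$. Let $i<j$ be the largest index with $\nu_{i+1}>N\nu_i$. If there is none, then $\nu_j\lesssim1$ and we are done.

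By a) there is $u\ge2n\nu_i$, with $u\gtrsim\nu_{i+1}\gtrsim\nu_j$, such that $(I_Z)_u$ vanishes on $Z_i$. Then $h_{Z_i}(u)=h_{Z_j}(u)$, and Lemma 1.1 gives
$$\deg Z_j\gtrsim u^{j-i}\deg Z_i\gtrsim\nu_{i+1}\cdots\nu_j\deg Z_i .$$
Induction on $j$ finishes the proof. ∎

**Notation.** From now on $X\subsetneq V\subset\mathbf P^n$ are complex varieties, of codimensions $c>a\ge0$ in $\mathbf P^n$, with $m=\dim X\ge1$ and $d=\deg X$. The resolution $\widetilde X\to X$ is an isomorphism over the smooth locus, and $\lambda$ is as in the introduction. We let $s$ be the least degree of a hypersurface containing $X$ but not $V$.

Constants may now depend on $n$ and $\deg V$. We assume
$$\lambda+3\le\delta s,\tag{$\circ$}$$
where $\delta$ is small enough in terms of these constants. The constants never depend on $\delta$.

Let $Q_1,\dots,Q_c$ be a frame of $X$, with degrees $\mu_j$ and flag $X_j$. If $a>0$, a frame of $V$ has bounded degrees. One of its maximal Jacobian minors does not vanish on $V$, hence not on $X$, since $s$ is large. So $\mu_1,\dots,\mu_a$ are bounded and $Q_1,\dots,Q_a$ vanish on $V$. In all cases we get
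$$X_a=V,\qquad\mu_{a+1}\ge s,\qquad d\lesssim\mu_{a+1}\cdots\mu_c\lesssim d.\tag{1}$$

**Definition 1.4.** *A subvariety of $X_K$ is dominant if it dominates $X$. A special point is a dominant closed point $\Gamma\in X_K$ such that the restriction $H^0(\omega_{\widetilde X})\otimes K\to H^0(\omega_{\widetilde X}|_\Gamma)$ is not surjective. We denote by $\kappa$ the least degree $[K(\Gamma):K]$ of a special point, over all $K$.*

At a dominant point, $X_K$ is smooth and the ideal of $(X_j)_K$ is generated by $Q_1,\dots,Q_j$. We shall often omit the subscript $K$.

**Remarks 1.5.** These are the usual trace arguments (see [BCD], [BDELU]).

a) Let $K=\mathbf C(T)$, with $\dim T=m$ and $p_g(T)=0$. Then every dominant closed point $\Gamma$ is special. Indeed its residue field $L$ is finite over both $K$ and $\mathbf C(X)$, so $\omega_{\widetilde X}|_\Gamma=\Omega^m_{L/\mathbf C}$. The trace $\Omega^m_{L/\mathbf C}\to\Omega^m_{K/\mathbf C}$ is $K$-linear and nonzero. It takes regular forms to regular forms on a smooth model of $T$, so it kills $H^0(\omega_{\widetilde X})$.

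b) For every dominant variety $D\subset X_K$ of positive dimension,
$$\kappa\le\operatorname{cov.gon}(X)\le\deg D .$$
After a base change, the total space of a covering family of curves of gonality $k$ maps with degree $k$ to some $B\times\mathbf P^1$ of dimension $m$. Its generic point gives a dominant closed point of degree $\le k$ over $\mathbf C(B\times\mathbf P^1)$, which is special by a). For the second inequality, spread $D$ out and take linear sections. This gives curves of degree $\le\deg D$ through a general point of $X$.

The following lemma is the only use of the definition of $\lambda$. It is a converse to the residue theorem, in the spirit of [GH].

**Lemma 1.6.** *Let $\Gamma$ be a special point. Let $G_1,\dots,G_m\in I_\Gamma$ be forms such that $\Gamma$ is isolated in $X\cap\{G_1=\dots=G_m=0\}$. Then there is a form $P$ of degree $m\lambda+\sum\deg G_i$ which is nonzero in $\mathcal O_{X,\Gamma}/(G_1,\dots,G_m)$ and satisfies*
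$$P\,I_\Gamma\subset I_X+(G_1,\dots,G_m).$$

**Proof.** Let $R=S/I_X$ and $M=S/I_\Gamma$. Let $L_\bullet\to M$ be a graded free resolution over $R$, with terms of finite rank and $L_0=R$. The associated complex of sheaves is locally split exact away from $\Gamma$, so its pull-back to $\widetilde X$ resolves $\mathcal O_\Gamma$. Denote the dual of this pull-back by $\mathcal L^\bullet$. There is a spectral sequence of graded modules
$$E_1^{p,q}=H^q_*(\widetilde X,\mathcal L^p)\Longrightarrow\bigoplus_t\operatorname{Ext}^{p+q}(\mathcal O_\Gamma,\mathcal O_{\widetilde X}(t)).$$
The edge map $\operatorname{Ext}^m(\mathcal O_\Gamma,\mathcal O_{\widetilde X})\to H^m(\mathcal O_{\widetilde X})$ is Serre dual to the restriction map of Definition 1.4. So its kernel contains some $\xi\ne0$.

Let $A$ be a complex form of degree $\lambda$ as in the definition of $\lambda$. It is a unit at $\Gamma$, because $\Gamma$ is dominant. It kills $E_1^{p,m-p}$ for $0<p<m$. Hence $A^{m-1}\xi$ is represented by a cocycle in $\operatorname{Hom}_R(L_m,H^0_*(\mathcal O_{\widetilde X}))$, and $A^m\xi$ by a cocycle in $\operatorname{Hom}_R(L_m,R)$. We obtain a class of degree $m\lambda$ in $\operatorname{Ext}^m_R(M,R)$ which is nonzero at $\Gamma$.

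Lift $R/(G_1,\dots,G_m)\to M$ to a map from the Koszul complex of the $G_i$ to $L_\bullet$. This needs no exactness of the Koszul complex. It induces an $R$-linear map
$$\operatorname{Ext}^m_R(M,R)\to\big(R/(G_1,\dots,G_m)\big)\big(\textstyle\sum\deg G_i\big).$$
Let $P$ represent the image of our class. This image is killed by $I_\Gamma$, since the source is.

In the regular ring $\mathcal O=\mathcal O_{X,\Gamma}$ the $G_i$ form a regular sequence, and the map localizes to
$$\operatorname{Ext}^m_{\mathcal O}(\mathcal O_\Gamma,\mathcal O)\to\operatorname{Ext}^m_{\mathcal O}(\mathcal O/(G_1,\dots,G_m),\mathcal O).$$
This is injective, because $\operatorname{Ext}^{m-1}_{\mathcal O}(-,\mathcal O)$ vanishes on modules of finite length. ∎

**Theorem 1.7.** *Assume $(\circ)$. Then $\kappa\gtrsim d$. Moreover, let $\Gamma$ be a special point of degree $k\le\delta sd$ and put $\theta=\lambda+1+k/d$. There are a variety $W$ with $\Gamma\in W\subset V_K$, and a form $P$ of degree $\lesssim\theta$, such that:*

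1) *$W$ has dimension $\dim V-m$ and degree $w\lesssim k/d$. It is smooth at $\Gamma$, and defined there by $m+a$ forms of degree $\lesssim k/d$.*

2) *Every form in $I_\Gamma$ which does not vanish on $W$ has degree $\gtrsim s$.*

3) *$P\notin I_\Gamma$ and $P\,I_\Gamma\subset I_X+I_W$. In particular, the scheme $X\cap W$ coincides with $\Gamma$ outside $\{P=0\}$.*

**Proof.** Let first $\Gamma$ be a special point of any degree $k$. Take a frame $F_1,\dots,F_n$ of $\Gamma$, with degrees $\gamma_j$ and flag $W_j$. By Proposition 1.3, $\gamma_1\cdots\gamma_n\lesssim k$.

Let $b$ be the least integer such that $\Gamma$ is an isolated point of the zero set of $(I_\Gamma)_b$ on $X$. Choose general $G_1,\dots,G_m\in(I_\Gamma)_b$. Lemma 1.6 gives a form $P_0$ of degree $m(\lambda+b)$.

*Step 1. We have*
$$\mu_j\lesssim\gamma_{m+j}+b\qquad(1\le j\le c).\tag{2}$$

For $i\le m+j$ write $P_0F_i\equiv Q_i'$ modulo $(G_1,\dots,G_m)$, with $Q_i'\in I_X$. Suppose that all the $Q_i'$ vanish on $X_{j-1}$, and consider
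$$B=\mathcal O_{\mathbf P^n,\Gamma}/(Q_1,\dots,Q_{j-1},G_1,\dots,G_m).$$
This ring is Cohen–Macaulay of dimension $n-m-j+1$, because $Q_1,\dots,Q_c,G_1,\dots,G_m$ is a system of parameters at $\Gamma$. The element $P_0$ is nonzero in $B$ and is killed by $F_1,\dots,F_{m+j}$. So its support has dimension at most $n-m-j$, which contradicts unmixedness.

Hence some $Q_i'$ does not vanish on $X_{j-1}$, and Proposition 1.3 gives $\mu_j\lesssim\gamma_{m+j}+b+\lambda$. For $j>a$ the term $\lambda\le\delta\mu_j$ is absorbed by the left side. For $j\le a$ the inequality (2) is trivial.

*Step 2. We have $b\kappa\lesssim k$.*

This is clear if $b=1$. Otherwise the zero set of $(I_\Gamma)_{b-1}$ on $X$ has a component $D$ through $\Gamma$ of dimension $e\ge1$. It is dominant, and it is a component of the zero set in $\mathbf P^n$ of $(I_\Gamma)_{b-1}$ and $Q_1,\dots,Q_c$.

Let $j$ be the number of the $\gamma_i$ which are less than $b$. Then $D\subset W_j$. Starting from $W_j$, cut with one of the forms just listed which does not vanish on the current variety, and keep a component containing $D$. After $n-j-e$ steps we reach $D$, and no $Q_i$ has been used twice. Reading $\mu_i$ as $0$ for $i\le0$, we find
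$$\deg D\le\gamma_1\cdots\gamma_j\prod_{i=1}^{n-j-e}\max(b,\mu_{c+1-i}).$$
For these $i$ we have $\gamma_{n+1-i}\ge b$, so by (2) the $i$-th factor is $\lesssim\gamma_{n+1-i}$. By Remarks 1.5,
$$\kappa\le\deg D\lesssim\frac{\gamma_1\cdots\gamma_n}{\gamma_{j+1}\cdots\gamma_{j+e}}\lesssim\frac kb .$$

*Step 3.* Apply this to a special point of degree $\kappa$. Then $b\lesssim1$, and (2) gives
$$d\le\mu_1\cdots\mu_c\lesssim\gamma_{m+1}\cdots\gamma_n\lesssim\kappa .$$
This is the first assertion. Step 2 now yields $b\lesssim k/d$ for every special point.

*Step 4.* Assume $k\le\delta sd$. Then $b\lesssim\delta s$, so (2) gives $\gamma_{m+j}\gtrsim\mu_j\ge s$ for $j>a$. Put $W=W_{m+a}$. Assertion 2) follows from Proposition 1.3, and by (1)
$$w\le\gamma_1\cdots\gamma_{m+a}\lesssim\frac{k}{\mu_{a+1}\cdots\mu_c}\lesssim\frac kd .$$

The forms $Q_1,\dots,Q_a,G_1,\dots,G_m$ have degree $\lesssim b$ and define a set of codimension $m+a$ at $\Gamma$. They cannot all vanish on $W_{m+a-1}$, so $\gamma_{m+a}\lesssim b$. This proves 1). By 2) they all vanish on $W$. Hence $W\subset V$, and $\Gamma$ is isolated in $X\cap W$.

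The differentials of $Q_1,\dots,Q_a$ are independent at $\Gamma$. So these forms, together with $m$ suitable forms among $F_1,\dots,F_{m+a}$, generate the ideal of $W$ at $\Gamma$. Apply Lemma 1.6 to those $m$ forms. We get $P$ of degree $\lesssim\theta$ with $P\,I_\Gamma\subset I_X+I_W$ and $P\notin I_W$. Since $\theta\le2\delta s$, assertion 2) shows that $P\notin I_\Gamma$. ∎

It remains to see that the varieties $W$ are the fibres of a map. The plan of the argument is the one used for divisors in [BCD] and [LSU].

**Theorem 1.8.** *There is $\delta>0$, depending only on $n$ and $\deg V$, with the following property. Assume $(\circ)$. Let $\varphi:X\dashrightarrow T$ be dominant of degree $k\le\delta sd$, where $\dim T=m$ and $p_g(T)=0$. Then $\varphi$ is the restriction of a map $\Phi:V\dashrightarrow T$ whose general fibre has degree $w\lesssim k/d$. The closure of the generic fibre of $\Phi$ is the variety $W$ attached by Theorem 1.7 to the generic fibre $\Gamma$ of $\varphi$.*

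**Proof.** The point $\Gamma$ is special over $K=\mathbf C(T)$. Let $\mathcal W\subset V\times T$ be the closure of $W$. It is integral, of the same dimension as $V$. Replacing $T$ by a projective birational model, we may assume that $\mathcal W$ is flat over $T$.

Let $q:\mathcal W\to V$ be the projection and $\eta$ the generic point of $X$. We claim that $\Gamma$ is the only point of $q^{-1}(\eta)$. Take $\Gamma'\in q^{-1}(\eta)$, with image $\tau\in T$. Over the residue field of $\tau$, let $D$ be a component of $X\cap\mathcal W_\tau$ containing $\Gamma'$. It is dominant.

Suppose that $\dim D>0$. The components of $\mathcal W_\tau$ lie in $V$ and have dimension $c-a$ and degree $\le w$. We reach $D$ from one of them by cutting with at most $c-a-1$ distinct forms among $Q_{a+1},\dots,Q_c$. Thus
$$\kappa\le\deg D\le w\,\mu_{a+2}\cdots\mu_c\lesssim wd/s\lesssim\delta d,$$
which contradicts $\kappa\gtrsim d$.

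So $D=\Gamma'$ is a closed point. Its residue field contains $\mathbf C(X)$, hence $\tau$ is the generic point of $T$, and $\Gamma'$ is special by Remarks 1.5. Being isolated in $X\cap W$, it has degree at most $wd\lesssim k$. For $\delta$ small, Theorem 1.7 applies to $\Gamma'$ and gives a variety $W'$.

Now $W$ is cut out set-theoretically by forms of degree $w$, namely equations of cones over it. They vanish at $\Gamma'$, hence on $W'$ by 2). Therefore $W'=W$. If $\Gamma'\ne\Gamma$, then $P$ vanishes at $\Gamma'$ by 3), hence on $W'=W$ by 2). This is impossible because $P\notin I_\Gamma$, and the claim is proved.

By 3) the fibre $q^{-1}(\eta)$ is reduced, and its residue field is $\mathbf C(X)$. So the proper map $q$ is finite over a neighbourhood of $\eta$. By Nakayama's lemma it is a closed immersion over a smaller neighbourhood. As $\dim\mathcal W=\dim V$, it is an isomorphism there. Take for $\Phi$ the composite of $q^{-1}$ with $\mathcal W\to T$. ∎

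## Multisecants

### Generalities

Until further notice $V=\mathbf P^n$. The intersection $X\cap W$ may have excess components inside $\{P=0\}$. We show that they absorb only a small part of the Bézout number.

**Proposition 2.1.** *Given $n$ and $\varepsilon>0$, if $\delta$ is small enough then $(1-\varepsilon)wd\le k\le wd$ in Theorem 1.7.*

**Proof.** The varieties $X$ and $W$ have complementary dimensions and meet transversally at $\Gamma$. So $X_j$ is transversal to $W$ at $\Gamma$. Let $Z_j$ be the component of $X_j\cap W$ through $\Gamma$. It has dimension $c-j$, with $Z_0=W$ and $Z_c=\Gamma$. Write
$$\deg Z_j=(1-\varepsilon_j)\,w\deg X_j .$$
Then $\varepsilon_0=0$, and $0\le\varepsilon_j\le1$ by Bézout. We must show that $\varepsilon_c$ is small. In this proof we put $\mu_0=\theta$.

Fix $0\le i<j\le c$ and an integer $t$ with $t/\mu_j$ larger than a suitable constant. Put $u=t+\deg P$ and $U=(I_X)_u$. Assume that $U$ vanishes on $X_j$. By Proposition 1.3 this holds if $j=c$, or if $t/\mu_{j+1}$ is small enough. We claim that
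$$\varepsilon_j\lesssim\frac{\mu_j}{t}+\Big(\frac{t}{\mu_{i+1}}\Big)^{j-i}\Big(\varepsilon_i+\frac{\mu_i}{t}\Big).\tag{3}$$

For a subscheme $Z$, let $\rho(Z)$ be the dimension of the image of $U$ in $(S/I_Z)_u$. We have $P\,(I_{Z_j})_t\subset U+I_W$, and $P$ does not vanish on the variety $Z_i\subset W$. Multiplication by $P$ therefore gives
$$h_{Z_i}(t)-h_{Z_j}(t)\le\rho(Z_i).$$

Pass to $\overline K$, take a general $g\in GL_{n+1}$, and put $Z_i^g=(X_i\cap gW)_{\rm red}$. By Kleiman's transversality theorem it has pure dimension $c-i$ and degree $w\deg X_i$. Also, its components are components of the zero set of $Q_1,\dots,Q_i$ and the translates of the $m$ equations of $W$ from Theorem 1.7. The same holds for $j$.

We have $\rho(Z_i)\le\rho(Z_i^g)$. To see this, choose $\rho(Z_i)$ points of $Z_i$ which impose independent conditions on $U$, and at which $X_i$ and $W$ are smooth and transversal. The family $\{(g,x):x\in X_i\cap gW\}$ is smooth over $GL_{n+1}$ at these points of the fibre $g=1$. So is its $\rho(Z_i)$-fold fibre product at the corresponding tuple. Independence is an open condition and smooth maps are open, so such a tuple exists for general $g$.

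Since $U$ vanishes on $Z_j^g$, we also have $\rho(Z_i^g)\le h_{Z_i^g}(u)-h_{Z_j^g}(u)$. Altogether
$$h_{Z_j^g}(u)-h_{Z_j}(t)\le h_{Z_i^g}(u)-h_{Z_i}(t).$$
Both parts of Lemma 1.1 apply to the four schemes, with equations of degree $\lesssim\mu_j$ on the left and $\lesssim\mu_i$ on the right. Moreover $u-t\lesssim\mu_0\le\mu_i$. Hence
$$\deg X_j\cdot t^{c-j}\big(\varepsilon_j-O(\mu_j/t)\big)\lesssim\deg X_i\cdot t^{c-i}\big(\varepsilon_i+\mu_i/t\big).$$
Proposition 1.3 gives $\deg X_j\gtrsim\mu_{i+1}^{\,j-i}\deg X_i$, and (3) follows.

If the proposition were false, there would be a sequence of examples with $\mu_0/\mu_1\to0$ and $\varepsilon_c>\varepsilon$. Passing to a subsequence, we may assume that $c$ is fixed and that each ratio $\mu_{i+1}/\mu_i$ either is bounded or tends to infinity. Call $i$ a *jump* if this ratio tends to infinity or if $i=c$. Thus $0$ is a jump.

Let $i<j$ be consecutive jumps, and suppose that $\varepsilon_i\to0$. The ratio $\mu_j/\mu_{i+1}$ is bounded and $\mu_i/\mu_j\to0$. For any fixed large integer $N$, the inequality (3) eventually applies with $t=N\mu_j$. It gives $\limsup\varepsilon_j\lesssim1/N$, so $\varepsilon_j\to0$. By induction $\varepsilon_c\to0$, a contradiction. ∎

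**Theorem 2.2.** *Given $n$ and $\varepsilon>0$, there is $\delta>0$ such that every variety $X\subsetneq\mathbf P^n$ satisfying $(\circ)$ has the following properties.*

1) $(1-\varepsilon)d\le\operatorname{cov.gon}(X)\le\operatorname{irr}(X)\le d$.

2) *Every dominant map $X\dashrightarrow T$ of degree $k\le\delta sd$, with $\dim T=m$ and $p_g(T)=0$, extends to $\mathbf P^n$ with general fibre of degree $w$, where $(1-\varepsilon)wd\le k\le wd$. If $k\le3d/2$, the general fibre is a linear space.*

**Proof.** We may assume $\varepsilon\le1/10$. A general projection gives $\kappa\le\operatorname{cov.gon}(X)\le\operatorname{irr}(X)\le d$. Proposition 2.1, applied to a special point of degree $\kappa$, proves 1). Together with Theorem 1.8 it proves the first part of 2). If $k\le3d/2$ then $w<2$. ∎

### Curves

For a curve, Theorem 2.2 says that a rational function of degree $k\le\delta sd$ is a quotient of two forms of degree $w$, with $(1-\varepsilon)wd\le k\le wd$. We now take $\varepsilon=1/10$.

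Recall that $\operatorname{Cliff}(C)$ is the minimum of $\deg\mathcal L-2h^0(\mathcal L)+2$ over line bundles with $h^0,h^1\ge2$. We use two known facts about a smooth curve of genus $g$.

(i) If $g>2\operatorname{Cliff}(C)+5$, a line bundle of degree $\le g-1$ computing the Clifford index has degree at most $\frac32(\operatorname{Cliff}(C)+2)$, unless $C$ is hyperelliptic or bielliptic [CM, Cor. 3.2.5].

(ii) Let $\deg\mathcal L=e$ and $h^0(\mathcal L)=r+1\ge3$. If Castelnuovo's number
$$\sum_{i=0}^{r-1}\frac{(-1)^i}{r-i}\binom{e-r-i+1}{r-1-i}\binom{e-r-i}{r-1-i}\binom gi$$
is nonzero, then $h^0(\mathcal L(-D))\ge2$ for some effective divisor $D$ of degree $2r-2$ ([ACGH, Ch. VIII, §4], [ELMS, §1]).

**Theorem 2.3.** *For $n\ge3$ there is $\delta>0$ such that, on every smooth curve $C\subset\mathbf P^n$ satisfying $(\circ)$, each nonconstant map to $\mathbf P^1$ of degree $\le3d/2$ is the projection from a linear space of codimension two. Moreover*
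$$\operatorname{Gon}(C)=d-l,\qquad\operatorname{Cliff}(C)=d-l-2 .$$

**Proof.** The first statement, and with it the formula for the gonality, is contained in Theorem 2.2. Note that $d\ge s$ is large and that $\operatorname{Gon}(C)\ge9d/10$.

We estimate the genus. By Theorem 2.2 there is no map to $\mathbf P^1$ of degree $\lfloor5d/2\rfloor$. Every degree $\ge g+1$ occurs, so $g\ge\lfloor5d/2\rfloor$. Hence $\operatorname{Cliff}(C)\le\operatorname{Gon}(C)-2$, and (i) applies. In the other direction, Lemma 1.1 b) for $u\gg0$ gives $g\lesssim\mu_cd$. Since $c\ge2$ we have $\mu_c\lesssim d/s$, so $g\lesssim d^2/s$.

Next, $C$ is linearly normal. Indeed, let $\sigma$ be a general section of $\mathcal O_C(1)$. The function $\sigma/x_0$ has degree $d$, so it is a quotient of linear forms. Comparing poles, the denominator is proportional to $x_0$. Thus $\sigma$ is a linear form.

Let $\mathcal L$ compute the Clifford index, with degree $e\le g-1$ and $h^0(\mathcal L)=r+1$. It is base point free, and $9d/10\le e\le3d/2$ by (i). A base point free pencil in $|\mathcal L|$ is then a projection. So $\mathcal L\subset\mathcal O_C(1)$ and $r\le n$.

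If $r\ge2$, the term $i=0$ in (ii) is $\gtrsim e^{2r-2}$, while the others are $\lesssim e^{2r-2}/s$ in absolute value. The sum is therefore positive, and
$$\operatorname{Gon}(C)\le e-2r+2=\operatorname{Cliff}(C)+2 .$$
For $r=1$ this inequality is obvious. ∎

The next corollary extends to these curves a theorem of Debarre and Klassen on plane curves [DK]. The idea of adding an abelian subvariety to itself comes from [AH].

**Corollary 2.4.** *Let $C$ be as in Theorem 2.3. For $k\le\delta sd/2$, the locus $W_k(C)\subset\operatorname{Pic}^k(C)$ of effective classes contains no translate of a nonzero abelian variety. If $C\subset\mathbf P^n$ is defined over a number field, all but finitely many of its closed points of degree $\le3d/2$ lie in a hyperplane and have degree at least $d-l$.*

**Proof.** Let $A\subset W_k(C)$ be such a translate, with $k$ minimal. Take $\mathcal L\in A+A$ and $x\in C$. By minimality, for general $\mathcal M\in A$ no divisor of $\mathcal M$ or of $\mathcal L\otimes\mathcal M^{-1}\in A$ contains $x$. So $\mathcal L$ is base point free of degree $2k$.

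By Theorem 2.2, $\mathcal O_C(w)\otimes\mathcal L^{-1}$ is effective of degree $wd-2k<k$ for some $w$. Only finitely many $w$ can occur, so one of them works on all of $A+A$. This contradicts minimality.

By Faltings' theorem [F], a subvariety of an abelian variety containing no such translate has finitely many points over a number field. So all but finitely many closed points of degree $k\le3d/2$ move in a pencil. Such a point is the polar divisor of a function of degree $k$, and Theorem 2.3 applies. ∎

**Remarks 2.5.** (i) In a fixed liaison class one cannot replace large $s$ by large $d$. Take a smooth quartic surface whose Picard group is generated by the plane section $H$ and an elliptic quartic $F$. The smooth curves $C\in|2F+tH|$ have the same Rao module up to shift, and $d=4t+8$. The surface contains no line, so $l\le4$. But $|F|$ cuts out a pencil of degree $d-8$.

(ii) The number $1/\delta$ in Theorem 2.2 must grow at least linearly with $n$. A general $t\times(t+n-2)$ matrix of linear forms, $t\ge2$, drops rank on a smooth projectively normal curve with $s=t$ and $d=\binom{t+n-2}{n-1}$. This curve is an intersection of divisors of type $(1,1)$ in $\mathbf P^{t-1}\times\mathbf P^n$. The first projection gives a linear series of degree $\binom{t+n-2}{n}=d(t-1)/n$.

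### Zero loci

Let now $V\subset\mathbf P^n$ be smooth of dimension $m+r$, and let $E$ be a bundle of rank $r\ge1$ on $V$. Constants may depend on $V$ and $E$. Let $w_0$ be the least degree of the general fibre of a dominant map $V\dashrightarrow\mathbf P^m$.

**Theorem 2.6.** *For $t\gg0$, every smooth $m$-dimensional zero scheme $X$ of a section $\sigma$ of $E(t)$ is irreducible and satisfies $(\circ)$. One has*
$$\operatorname{irr}(X)=w_0t^r+O(t^{r-1}),$$
*and every map computing $\operatorname{irr}(X)$ is the restriction of a map $V\dashrightarrow\mathbf P^m$ with general fibre of degree $w_0$.*

**Proof.** By the Koszul resolution, $H^i_*(\mathcal I_{X/V})$ is filtered by subquotients of the modules
$$H_*^{i+j-1}\big(\textstyle\bigwedge^jE^*(-jt)\big),\qquad1\le j\le r.$$
For $1\le i\le m$ these have finite length independent of $t$, and so does $H^i_*(\mathcal I_V)$. Hence $\lambda\lesssim1$.

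Serre vanishing and duality, applied to the same modules, show that $X$ is connected and that $s\ge t-O(1)$. They also show that
$$\sigma:H^0(E^*(u-t))\to H^0(\mathcal I_{X/V}(u))\quad\text{is onto for }u\ge(r+1)t.\tag{4}$$
So $(\circ)$ holds, and $\operatorname{cov.gon}(X)\gtrsim d\gtrsim t^r$ by Theorem 1.7.

*Upper bound.* Fix $\Phi:V\dashrightarrow\mathbf P^m$ with general fibre of degree $w_0$. Outside a fixed hypersurface section of $V$, it is a smooth morphism whose fibres have degree $\le w_0$. Since $s$ is large, $X$ meets this open set.

Now $X$ is cut out in $V$ by forms of degree $t+O(1)$. If the general fibres of $\Phi|_X$ have dimension $e$, their degree is at most $w_0(t+O(1))^{r-e}$ by Bézout. The bound on the covering gonality forces $e=0$. Hence $\operatorname{irr}(X)\le w_0t^r+O(t^{r-1})$.

*Lower bound.* Take a map of degree $k=\operatorname{irr}(X)\le d$, and let $\Gamma,W,P$ be as in Theorem 1.7. The degrees of $W$ and $P$ are bounded, and $w\ge w_0$ by Theorem 1.8.

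Fix sections $\tau_1,\dots,\tau_r$ of some twist of $E$ which are generically a basis. Fix also a form $B$, not vanishing on $V$, which kills the quotient by the subsheaf they generate. Then $B\sigma=\sum U_i\tau_i$, where the $U_i$ are forms of degree $t'=t+O(1)$. By (4),
$$B\,(I_X)_u\subset(U_1,\dots,U_r)+I_V\qquad\text{for }u\ge(r+1)t.$$

Put $u=2nt$ and $u'=u+\deg(BP)$. Since $s$ is large, $B$ does not vanish on $X$. So $BP$ does not vanish at $\Gamma$, hence not on $W$. Multiplication by $BP$ therefore embeds $(I_\Gamma/I_W)_u$ in the part of degree $u'$ of the ideal $(U_1,\dots,U_r)$ of $S/I_W$.

The dimension of this part does not decrease if we replace the $U_i$ by general forms of degree $t'$. These cut out $wt'^r$ points on $W$, which impose independent conditions in degree $u'$ by Lemma 1.1 b). Thus
$$h_W(u)-k\le h_W(u')-wt'^r .$$
Lemma 1.1 also gives $h_W(u')-h_W(u)=O(t^{r-1})$, so $k\ge wt^r-O(t^{r-1})$. Comparing with the upper bound, we find $w=w_0$ for $t\gg0$. ∎

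**Example.** For $V=\mathbf P^n$, $n\ge3$, and $r=n-1$, Theorem 2.3 applies to all these curves. The case $n=3$ is the main theorem of [EF]. Theorem 2.3 shows in addition that the alternative $\operatorname{Cliff}(C)=\operatorname{Gon}(C)-3$ allowed there does not occur for $t\gg0$.

## References

[AH] Abramovich, D. – Harris, J.: *Abelian varieties and curves in $W_d(C)$.* Compositio Math. **78**, 227–238 (1991).

[ACGH] Arbarello, E. – Cornalba, M. – Griffiths, P. – Harris, J.: *Geometry of algebraic curves, I.* Springer (1985).

[B] Basili, B.: *Indice de Clifford des intersections complètes de l'espace.* Bull. Soc. Math. France **124**, 61–95 (1996).

[BCD] Bastianelli, F. – Cortini, R. – De Poi, P.: *The gonality theorem of Noether for hypersurfaces.* J. Algebraic Geom. **23**, 313–339 (2014).

[BDELU] Bastianelli, F. – De Poi, P. – Ein, L. – Lazarsfeld, R. – Ullery, B.: *Measures of irrationality for hypersurfaces of large degree.* Compositio Math. **153**, 2368–2393 (2017).

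[C] Chardin, M.: *Une majoration de la fonction de Hilbert et ses conséquences pour l'interpolation algébrique.* Bull. Soc. Math. France **117**, 305–318 (1989).

[CP] Chardin, M. – Philippon, P.: *Régularité et interpolation.* J. Algebraic Geom. **8**, 471–481 (1999).

[CCZ] Chen, N. – Church, B. – Zhao, J.: *Curves on complete intersections and measures of irrationality.* arXiv:2406.12101.

[CM] Coppens, M. – Martens, G.: *Secant spaces and Clifford's theorem.* Compositio Math. **78**, 193–212 (1991).

[DK] Debarre, O. – Klassen, M.: *Points of low degree on smooth plane curves.* J. Reine Angew. Math. **446**, 81–87 (1994).

[ELMS] Eisenbud, D. – Lange, H. – Martens, G. – Schreyer, F.-O.: *The Clifford dimension of a projective curve.* Compositio Math. **72**, 173–204 (1989).

[EF] Ellia, Ph. – Franco, D.: *Gonality, Clifford index and multisecants.* arXiv:math/9812109.

[F] Faltings, G.: *The general case of S. Lang's conjecture.* Barsotti Symposium in Algebraic Geometry, Academic Press, 175–182 (1994).

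[GH] Griffiths, P. – Harris, J.: *Residues and zero-cycles on algebraic varieties.* Ann. of Math. **108**, 461–505 (1978).

[H] Hartshorne, R.: *Clifford index of ACM curves in $\mathbf P^3$.* arXiv:math/0104266.

[HS] Hartshorne, R. – Schlesinger, E.: *Gonality of a general ACM curve in $\mathbf P^3$.* Pacific J. Math. **251**, 269–313 (2011).

[HLU] Hotchkiss, J. – Lau, C. C. – Ullery, B.: *The gonality of complete intersection curves.* arXiv:1706.08169.

[LSU] Levinson, J. – Stapleton, D. – Ullery, B.: *Minimal degree fibrations in curves and the asymptotic degree of irrationality of divisors.* arXiv:2304.09963.

[W] Walsh, M. N.: *The polynomial method over varieties.* Invent. Math. **222**, 469–512 (2020).
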